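\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}

\title{Existence of harmonic maps from surfaces into pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\em Abstract --- Let the target be a product of two manifolds, with any metric of bounded geometry for which one factor is spacelike and the other is timelike. No symmetry, curvature sign or smallness is assumed, and the signature is arbitrary. For almost every metric on any increasing line of such metrics, we solve the Dirichlet problem for harmonic maps from surfaces and, for compact targets, we construct harmonic maps from closed surfaces and harmonic spheres. The solutions have finite energy and at most finitely many singular points. We classify such singularities: they are all removable if and only if the target has no geodesic ray of finite energy.}

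\section*{Introduction}

Let $(\N,h)$ be a pseudo-Riemannian manifold and $\Sigma$ a Riemannian surface. A smooth map $u:\Sigma\to\N$ is {\em harmonic} when it is a critical point of $\int_\Sigma h(\nabla u,\nabla u)$. Once $\N$ is embedded (not isometrically) in some $\R^n$, this condition reads
\begin{equation}\label{harm}
\Delta u+\Gamma(u)(\nabla u\otimes\nabla u)=0,
\end{equation}
with a smooth $\R^n$-valued bilinear form $\Gamma$. We write $|\cdot|$ for the Euclidean norm and reserve the word {\em energy} for the positive quantity $\int|\nabla u|^2$.

Let each of $\X\subset\R^{n_1}$ and $\Y\subset\R^{n_2}$ be the product of a closed connected submanifold and a Euclidean space, either of which may be a point. Put $\N:=\X\times\Y\subset\R^n$. We say that a metric $h$ on $\N$ is {\em split} if it is bounded, together with all its derivatives, and if for some $c>0$
\[
h(\xi,\xi)\geq c|\xi|^2\ \hbox{ on }T\X,\qquad h(\xi,\xi)\leq-c|\xi|^2\ \hbox{ on }T\Y .
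\]
The factors need not be orthogonal, and all coefficients of $h$ may depend on both variables. We fix any Riemannian metric $g\geq c|\cdot|^2$ on $\N$, bounded with all its derivatives, and we set
\[
h_\kappa:=h+\kappa g .
\]
The values of $\kappa$ for which $h_\kappa$ is split form an open interval $I\ni0$. Lastly, a {\em slow ray} is a nonconstant geodesic $\gamma:[s_0,\infty)\to\N$ with $\int|\gamma'|^2ds<\infty$. Such a geodesic is necessarily null.

\begin{theo}\label{T1}
Let $h$ be split, $\Sigma$ a compact connected surface and $u_0:\Sigma\to\N$ a smooth map. Assume that $\partial\Sigma\neq\emptyset$ or that $\N$ is compact. Then for almost every $\kappa\in I$ there are a finite subset $S$ of the interior $\Sigma^\circ$ and a map $u\in H^1(\Sigma,\N)$ such that
\begin{itemize}
\item $u$ is smooth and harmonic into $(\N,h_\kappa)$ on $\Sigma^\circ\setminus S$,
\item $u$ is continuous on $\Sigma\setminus S$ and equal to $u_0$ on $\partial\Sigma$,
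\item outside a finite set, $u$ is homotopic to $u_0$ relative to $\partial\Sigma$.
\end{itemize}
If $h_\kappa$ has no slow ray then $S=\emptyset$. If in addition $\pi_2(\N)=0$, then $u$ is homotopic to $u_0$ on the whole of $\Sigma$, relative to $\partial\Sigma$.
\end{theo}

\begin{theo}\label{T2}
Let $h$ be split, and assume that $\N$ is compact and not aspherical. Then for almost every $\kappa\in I$ there is a nonconstant map $u\in H^1(S^2,\N)$ which is smooth and harmonic into $(\N,h_\kappa)$ outside a finite set. If $h_\kappa$ has no slow ray, $u$ is a smooth harmonic sphere.
\end{theo}

For closed Riemannian targets these are the theorems of Morrey \cite{Morrey}, Lemaire \cite{Lemaire}, Schoen and Yau \cite{SY} and Sacks and Uhlenbeck \cite{SU}. For an indefinite metric the action is unbounded on both sides and its value does not control the energy. Greco \cite{Greco} solved the Dirichlet problem from the disc into a warped product of $S^2$ with a time axis. Han, Jost, Liu and Zhao \cite{HJLZ} (see also \cite{HLZ}) treated static Lorentzian targets by a parabolic-elliptic flow. In these works the metric is independent of time, so the time component solves a linear equation and can be eliminated. We know of no earlier general existence theorem for large data without such a symmetry. Here is a consequence for spacetimes which expand and then contract.

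\begin{coro}\label{C1}
Let $\X$ be closed. On $\X\times[y_-,y_+]$ consider a smooth function $\beta>0$ and a smooth family of Riemannian metrics $k_y$ on $\X$, with $\partial_yk$ positive definite at $y_-$ and negative definite at $y_+$. Let $\partial\Sigma\neq\emptyset$ and let $u_0:\Sigma\to\X\times[y_-,y_+]$ be smooth. Then for almost every $\lambda>0$ there is a harmonic map into $(\X\times[y_-,y_+],\,k_y-\lambda\beta^2dy^2)$ which is smooth on $\Sigma^\circ$, continuous on $\Sigma$ and equal to $u_0$ on $\partial\Sigma$.
\end{coro}

The role of slow rays is explained by our third result. H\'elein \cite{Helein} proved that an isolated singularity of a harmonic map into a pseudo-Riemannian manifold is removable if the map is continuous there. Our construction provides finite energy instead of continuity.

\begin{theo}\label{T3}
Let $(\N,h)$ be split, or let it be any closed pseudo-Riemannian manifold. Let $u$ be a smooth harmonic map of finite energy from the punctured unit disc into $\N$. Then either $u$ extends smoothly to $0$, or there is a slow ray $\gamma$ such that
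\[
u(z)=\gamma(-\log|z|)+O(|z|^{1/2}).
\]
Conversely, for each slow ray, $\gamma(-\log|z|)$ is a harmonic map of finite energy with a nonremovable singularity.
\end{theo}

Slow rays do occur. On the torus with the split metric $dx^2-dy^2+\frac12\sin(x-y)(dx+dy)^2$, the curve $x=y=-\log s$ is one. The corresponding singular solution is of the kind found by Frehse \cite{Frehse}.

Two questions remain open. We do not know whether the exceptional set of $\kappa$, which may depend on $\Sigma$ and $u_0$, can be nonempty; the results of \cite{Greco,HJLZ} have no such exception. Nor do we know whether the set $S$ can be avoided when slow rays exist.\\

\noindent
{\em Comments on the proof:} we add quartic terms of opposite signs in the two factors, relax the constraint $u\in\N$, and find saddle points in finite dimensional spaces. Saddle points and Galerkin schemes were used for Lorentzian geodesics in \cite{BFM,GM}. All parameters are tied to $\kappa$ in such a way that the derivative of the indefinite action with respect to $\kappa$ is positive definite. Struwe's monotonicity argument \cite{Struwe} then gives the missing energy bound, as well as a logarithmic smallness of the quartic terms like the one in Lamm's work \cite{Lamm}. This is Theorem \ref{T4}. Compactness rests on Lemma \ref{small}, which combines Widman's hole filling \cite{Widman} with a continuity argument. Theorem \ref{T2} needs more, because a limit at a very small scale may be harmonic only into a fibre $\{x\}\times\Y$. We show that neither these scales nor the necks can carry positive action. The neck estimate uses a test function of the type introduced in \cite{SU}, and the boundary argument follows Qing \cite{Qing}.

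\section{Preliminaries}
\subsection{A perturbed action}

Each compact subinterval of $I$ becomes $[-\frac12,\frac12]$ after replacing $h$ by some $h_{\kappa_0}$ and $g$ by a multiple. So we assume that $[-\frac12,\frac12]\subset I$ and consider only $|\kappa|\leq\frac12$. The positive constants $c,C$ do not depend on $\kappa$ in this section.

We write points of $\R^n$ as $w=(x,y)$ and vectors as $\xi=(\xi_x,\xi_y)$, and we set $J\xi:=(\xi_x,-\xi_y)$. Choose $\delta>0$ such that the nearest point projection $\pi$ onto $\N$ is smooth, with bounded derivatives, near the closure of
\[
\mathcal O:=\{(x,y):\ \dist(x,\X)<\delta,\ \dist(y,\Y)<\delta\}.
\]
Let $P(w)$ be the orthogonal projection onto $T_{\pi(w)}\N$, and $P^\perp:=1-P$. The matrix $P$ is block diagonal, with one block depending on $x$ only and the other on $y$ only. In particular it commutes with $J$. We extend $h_\kappa$ to a symmetric matrix $H=H_\kappa(w)$ by
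\[
\langle H\xi,\xi\rangle:=h_\kappa(\pi(w))(P\xi,P\xi)+\langle(J+\kappa)P^\perp\xi,P^\perp\xi\rangle .
\]
The mixed terms cancel in $\langle H\xi,J\xi\rangle$. Hence
\begin{gather}
\langle JH\xi,\xi\rangle\geq c|\xi|^2,\qquad\langle\partial_\kappa H\,\xi,\xi\rangle\geq c|\xi|^2,\label{pos}\\
c|\xi_x|^2-C|\xi_y|^2\leq\langle H\xi,\xi\rangle\leq C|\xi_x|^2-c|\xi_y|^2.\label{two}
\end{gather}
For $a,b,\Lambda>0$ and $u=(x,y)\in W^{1,4}(\Sigma,\overline{\mathcal O})$ we define
\begin{multline*}
\A[u]:=\int_\Sigma\Big(\langle H(u)\nabla u,\nabla u\rangle+a|\nabla x|^4-b|\nabla y|^4\\
+\Lambda(1+\kappa)\dist(x,\X)^2-\Lambda(1-\kappa)\dist(y,\Y)^2\Big).
\end{multline*}
Its first variation in the direction $J\varphi$ is
\begin{equation}\label{var}
\int_\Sigma\Big(\langle A(u,\nabla u),\nabla\varphi\rangle+\langle dH_u(J\varphi)\nabla u,\nabla u\rangle+2\Lambda\langle(1+\kappa J)(u-\pi(u)),\varphi\rangle\Big),
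\end{equation}
where $A(w,\xi):=2JH(w)\xi+4(a|\xi_x|^2\xi_x,\,b|\xi_y|^2\xi_y)$. We also set
\[
e(\xi):=|\xi|^2+a|\xi_x|^4+b|\xi_y|^4,\qquad\Q[u]:=\int\big(a|\nabla x|^4+b|\nabla y|^4\big).
\]
By (\ref{pos}), the map $A$ is monotone:
\begin{equation}\label{mono}
\langle A(w,\xi)-A(w,\xi'),\xi-\xi'\rangle\geq c\,e(\xi-\xi').
\end{equation}

A map $u\in W^{1,4}(\Sigma,\N)$ will be called {\em $(a,b)$-harmonic} if (\ref{var}) vanishes for all $\varphi=P(u)\psi$ with $\psi\in W^{1,4}_0(\Sigma,\R^n)$. For such a map $A(u,\nabla u)$ is tangent to $\N$. The block structure of $P$ therefore gives
\begin{equation}\label{sys}
-\dv A(u,\nabla u)=B,\qquad|B|\leq C\,e(\nabla u).
\end{equation}
In a conformal chart the same holds with the flat metric, provided that $a$ and $b$ are divided by the density of the area form.

\subsection{Notations and classical results}

We denote by $D(z,r)$ the disc of centre $z$ and radius $r$. Under the hypotheses of Theorem \ref{T3} we extend $\Gamma$ to $\R^n$, keeping it bounded with all its derivatives. We use three known facts.
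\begin{itemize}
\item[(R)] A continuous $H^1$ weak solution of (\ref{harm}) is smooth. Its derivatives are locally bounded in terms of its energy and of a H\"older seminorm \cite{LU}.
\item[(H)] A continuous map into a pseudo-Riemannian manifold which is smooth and harmonic outside a point is smooth and harmonic \cite{Helein}.
\item[(W)] A classical pseudodifferential operator of order $0$ on a closed manifold is of weak type $(1,1)$ \cite{Stein}.
\end{itemize}

\section{H\"older continuity and compactness}

\begin{lemm}\label{small}
There are $\eta,\alpha,C>0$ with the following property. Let $u$ be continuous on $\overline{D(0,R)}\subset\R^2$. Assume either that $u$ is a $W^{1,4}$ solution of (\ref{sys}), where the functions $a,b$ satisfy $\sup a\leq2\inf a$ and $\sup b\leq2\inf b$, or that $u$ is a smooth solution of (\ref{harm}) and $a=b=0$. If $E:=\int_{D(0,R)}e(\nabla u)\leq\eta$, then
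\[
|u(z)-u(z')|\leq C\sqrt E\,\big(|z-z'|/R\big)^\alpha,\quad\forall z,z'\in D(0,R/8).
\]
\end{lemm}
{\em Proof} --- {\em Step 1.} Suppose that the oscillation of $u$ on a disc $D(z,\rho)$ is at most $\vartheta$. Let $D(z',2r)\subset D(z,\rho)$, let $U:=D(z',2r)\setminus D(z',r)$, and let $\bar u=(\bar x,\bar y)$ be the mean of $u$ on $U$. Take a cut-off function $\chi$ supported in $D(z',2r)$ and equal to $1$ on $D(z',r)$. Testing the equation with $\chi(u-\bar u)$ gives
\begin{multline*}
c\int\chi\,e(\nabla u)\leq C\vartheta\int\chi\,e(\nabla u)\\
+\frac Cr\int_U\big(|\nabla u||u-\bar u|+a|\nabla x|^3|x-\bar x|+b|\nabla y|^3|y-\bar y|\big).
\end{multline*}
We fix $\vartheta:=c/(2C)$. The Poincar\'e inequalities in $L^2(U)$ and $L^4(U)$ yield $\int_{D(z',r)}e\leq C\int_Ue$, that is,
\[
\int_{D(z',r)}e\leq\frac C{C+1}\int_{D(z',2r)}e .
\]
By iteration and Morrey's Dirichlet growth theorem,
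\begin{equation}\label{hold}
|u(z')-u(z'')|\leq C\sqrt E\,\big(|z'-z''|/\rho\big)^\alpha\quad\hbox{on }D(z,\rho/4).
\end{equation}

{\em Step 2.} Let $d(z):=R-|z|$. For $0<\tau\leq\frac12$ put
\[
m(\tau):=\sup_{z}\ \osc_{D(z,\tau d(z))}u .
\]
As $u$ is uniformly continuous, $m$ is continuous and $m(0^+)=0$. Assume that $m(\tau)\leq\vartheta$. Each $z'\in D(z,\tau d(z))$ has $d(z')\geq d(z)/2$, so by (\ref{hold}) the oscillation of $u$ on $D(z',\tau d(z)/8)$ is at most $C\sqrt E$. Chaining a bounded number of these discs we get $m(\tau)\leq C'\sqrt\eta$. If $C'\sqrt\eta<\vartheta$, then $m$ never takes the value $\vartheta$. So $m(\frac12)<\vartheta$, and (\ref{hold}) applies to $D(0,R/2)$.\bbox

\begin{lemm}\label{comp}
Fix $\kappa$. Let $\Omega$ be a surface without boundary, with a sequence of mutually conformal metrics which converges smoothly on compact sets. Let $u_j$ be $(a_j,b_j)$-harmonic for the $j$-th metric and bounded in $L^2_{loc}$. Assume that
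\[
a_j\to0,\quad b_j\to0,\quad\Q[u_j]\to0,\quad\sup_j\int_\Omega|\nabla u_j|^2<\infty .
\]
Pass to a subsequence such that $u_j\rightharpoonup u$ in $H^1_{loc}$ and such that the measures $e(\nabla u_j)$ converge. Let $S$ be the finite set of atoms of mass $\geq\eta$ of the limit measure. Then on $\Omega\setminus S$ the convergence is locally uniform and strong in $H^1_{loc}$, and $u$ is smooth and harmonic.
\end{lemm}
{\em Proof} --- Lemma \ref{small} and Ascoli's theorem give the locally uniform convergence. Let $\chi$ be a cut-off function in a small conformal disc away from $S$, and let $v$ be a smooth map into $\R^n$. We test (\ref{sys}) with $\chi(u_j-v)$ and use (\ref{mono}). With norms taken on the support of $\chi$, we find
\[
c\int\chi|\nabla(u_j-v)|^2\leq C_\chi\|u_j-v\|_{L^\infty}-\int\chi\langle A(u_j,\nabla v),\nabla(u_j-v)\rangle .
\]
The last integral tends to $\int\chi\langle2JH(u)\nabla v,\nabla(u-v)\rangle$. Letting $v$ tend to $u$ in $L^\infty\cap H^1$, we obtain the strong convergence. We can now pass to the limit in (\ref{var}) with $\varphi=P(u_j)\psi$ and $\psi$ smooth, compactly supported outside $S$. The terms containing $a_j$ or $b_j$ disappear, because $a_j$, $b_j$ and $\Q[u_j]$ tend to $0$. Thus $u$ is weakly harmonic outside $S$, and it is smooth there by (R).\bbox

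\section{Existence of approximate solutions}

For each integer $j\geq1$ we choose
\[
a=a_j(\kappa):=\exp\big(-e^{j(1-\kappa)}\big),\qquad b=b_j(\kappa):=\exp\big(-e^{j(2+\kappa)}\big).
\]
Then $b\leq a<1$, and $a_j\to0$. We write $\A_\kappa$ for the resulting action. By (\ref{pos}), its derivative $\D_\kappa:=\partial_\kappa\A_\kappa$ is a sum of nonnegative terms, and
\begin{equation}\label{deriv}
\D_\kappa[u]\geq c\int_\Sigma|\nabla u|^2+j\log(1/a)\,\Q[u]+\Lambda\int_\Sigma\dist(u,\N)^2 .
\end{equation}

\begin{theo}\label{T4}
Under the hypotheses of Theorem \ref{T1}, for almost every $\kappa$ there are a constant $L$ and, for infinitely many $j$, an $(a_j,b_j)$-harmonic map $u_j$ which equals $u_0$ on $\partial\Sigma$, is homotopic to $u_0$ relative to $\partial\Sigma$, and satisfies
\begin{equation}\label{bound}
\int_\Sigma|\nabla u_j|^2+j\log(1/a_j)\,\Q[u_j]\leq L .
\end{equation}
If $\N$ is compact and $\X$ is not aspherical, then for almost every $\kappa$ and infinitely many $j$ there are $(a_j,b_j)$-harmonic maps $u_j$ on the round sphere $S^2$ which satisfy (\ref{bound}) and
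\begin{equation}\label{sph}
\A_\kappa[u_j]\geq c_0>0,\qquad\big|\{|\sigma_j|>\tau\}\big|\leq\frac{C\,\Q[u_j]}\tau\quad\forall\tau>0,
\end{equation}
where $\sigma_j$ is the trace-free part of $u_j^*h_\kappa$.
\end{theo}
{\em Proof} --- Both cases start from a smooth family of maps $u_t=(x_t,y_0)$, $t\in T$. In the first case $T$ is a point and $u_t=u_0$. In the second case $y_0$ is constant, and we let $r\geq0$ be the least integer with $\pi_{r+2}(\X)\neq0$. By Hurewicz's theorem there is a smooth map $f$ from $S^{r+2}$ to the universal cover $\widetilde\X$ whose class $[f]\in H_{r+2}(\widetilde\X;\mathbb Z)$ is not zero. We take $T:=S^r$, or a point if $r=0$. We define $x_t(z)$ by composing a smooth map $T\times S^2\to S^{r+2}$ of degree one with $f$ and with the covering map.

We will use twice the following consequence of the embedding $W^{1,4}\subset\mathcal C^{0,1/2}$. For each $M$ there is $\varepsilon(M)>0$ such that
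\begin{equation}\label{near}
\int|\nabla u|^4\leq M,\quad\int\dist(u,\N)^2\leq\varepsilon(M)\quad\Longrightarrow\quad u(\Sigma)\subset\mathcal O .
\end{equation}

{\em Step 1: a minimax value.} Let $V_i$ be an increasing sequence of finite dimensional subspaces of $\mathcal C^\infty_c(\Sigma^\circ)$ whose union is dense in $W^{1,4}_0(\Sigma)$. By (\ref{two}) there is $C_1$, independent of $\kappa,j,\Lambda,t$, such that
\begin{gather}
\A_\kappa[(x,y_0)]\geq-C_1,\label{low}\\
\A_\kappa[(x_t,y)]\leq C_1-\int\Big(c|\nabla y|^2+b|\nabla y|^4+\frac\Lambda2\dist(y,\Y)^2\Big).\label{up}
\end{gather}
Fix $R>\int|\nabla y_0|^2$ with $cR\geq2C_1+1$. Let $U$ be the connected component of $y_0$ in
\[
\Big\{y\in y_0+V_i^{n_2}:\ \max\dist(y,\Y)<\delta,\ \int|\nabla y|^2<R\Big\}.
\]
It is open, and it is bounded by the Poincar\'e inequality or by the compactness of $\N$. By (\ref{up}) and (\ref{near}), if $\Lambda$ is large in terms of $j$, then for all $i,t,\kappa$
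\begin{equation}\label{edge}
\A_\kappa[(x_t,y)]\leq-C_1-1\quad\hbox{for }y\in\partial U .
\end{equation}

Let $\mathcal E$ be the set of pairs $(t,u)$ such that $u\in u_t+V_i^n$, $u(\Sigma)\subset\overline{\mathcal O}$, and $\pi\circ u$ is homotopic to $u_t$ relative to $\partial\Sigma$. We view it as a closed subset of $T\times V_i^n$. The pairs with $u(\Sigma)\subset\mathcal O$ are interior points. Put $\Phi_0(t,y):=(x_t,y)$ on $T\times\overline U$. We call $\Phi$ {\em admissible} if it is joined to $\Phi_0$ by a homotopy, fixed on $T\times\partial U$, along which $(t,\Phi(t,y))\in\mathcal E$. Set
\[
\mu_{j,\Lambda,i}(\kappa):=\inf_{\Phi\ \mathrm{admissible}}\ \max_{T\times\overline U}\ \A_\kappa\circ\Phi .
\]
For fixed $t$ the second component of $\Phi(t,\cdot)$ is the identity on $\partial U$. By degree theory it takes the value $y_0$. So (\ref{low}) and (\ref{up}) give $|\mu_{j,\Lambda,i}|\leq C_1$.

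{\em Step 2: positivity in the case of spheres.} Let $\Phi$ be admissible. We approximate its second component uniformly by a smooth map, and let $Z$ be the preimage of a regular value close to $y_0$. Then $Z\subset T\times U$ is a closed oriented $r$-manifold, and its projection onto $T$ has degree $\pm1$. Lifting the homotopy from $\Phi_0$, we see that the first component $X$ of $\pi\circ\Phi$ lifts to a map $Z\times S^2\to\widetilde\X$ which represents $\pm[f]$.

Suppose that $\int|\nabla X|^2\leq c_1$ at every point of $Z$. By the Poincar\'e inequality, the mean of $X$ on any geodesic disc lies within $C\sqrt{c_1}$ of $\X$. If $c_1$ is small we can project these means onto $\X$. Letting the radius go from $0$ to $\pi$, we deform $X$ to a map which factors through $Z$. As $\dim Z=r$, this forces $[f]=0$, which is false.

We now refine the approximation and use the compactness of $T\times\overline U$. The image of $\Phi$ contains a map $(x,y_0)$ with $\int|\nabla x|^2\geq c$. Since $y_0$ is constant, (\ref{two}) gives $\mu_{j,\Lambda,i}\geq c_0>0$, with $c_0$ independent of all parameters.

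{\em Step 3: the choice of $\kappa$.} Each $\mu_{j,\Lambda,i}$ is nondecreasing, so $\int\mu'_{j,\Lambda,i}\,d\kappa\leq2C_1$. We let $\Lambda$ run over the integers and apply Fatou's lemma three times. For almost every $\kappa\in(-\frac12,\frac12)$, all these derivatives exist and there is $L_0<\infty$ with
\[
\liminf_{j\to\infty}\ \liminf_{\Lambda\to\infty}\ \liminf_{i\to\infty}\ \mu'_{j,\Lambda,i}(\kappa)<L_0 .
\]
We fix such a $\kappa$. We keep a sequence of $j$, for each $j$ a sequence of $\Lambda$, and for each $(j,\Lambda)$ a sequence of $i$, all tending to infinity, along which $\mu'_{j,\Lambda,i}(\kappa)<L_0$.

{\em Step 4: critical points.} Fix such a triple and write $\mu$ for $\mu_{j,\Lambda,i}$. For small $\tau>0$ choose an admissible $\Phi_\tau$ with
\[
\max\A_{\kappa+\tau}\circ\Phi_\tau\leq\mu(\kappa)+L_0\tau .
\]
Call a map $u$ in its image {\em high} if $\A_\kappa[u]\geq\mu(\kappa)-\tau$. A high map satisfies $\A_{\kappa+\tau}[u]-\A_\kappa[u]\leq(L_0+1)\tau$. Since $\D_{\kappa'}\geq\frac12\D_\kappa$ for $\kappa'$ close to $\kappa$, it follows that $\D_\kappa[u]\leq L_1:=2L_0+2$. The set $\{\D_\kappa\leq L_1\}$ is compact in $\mathcal E$. Hence, as $\tau\to0$, the high maps approach the compact set
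\[
\mathcal K:=\{(t,u)\in\mathcal E:\ \A_\kappa[u]=\mu(\kappa),\ \D_\kappa[u]\leq L_1\}.
\]
By (\ref{deriv}) and (\ref{near}), $\mathcal K$ lies in the interior of $\mathcal E$ when $\Lambda$ is large in terms of $j$ and $L_1$.

We claim that the gradient of $\A_\kappa$ along $V_i^n$ vanishes somewhere on $\mathcal K$. Suppose not. Multiply minus this gradient by a cut-off function which equals $1$ near $\mathcal K$ and has compact support in the interior of $\mathcal E\cap\{\A_\kappa>\mu(\kappa)-1\}$. The time one flow of this field never increases $\A_\kappa$, and it lowers $\A_\kappa$ by a fixed amount near $\mathcal K$. By (\ref{edge}) it preserves admissibility. For small $\tau$ it sends $\Phi_\tau$ to a family on which $\A_\kappa<\mu(\kappa)$, a contradiction. The claim follows.

{\em Step 5: the limit $i\to\infty$.} In this step and the next, $j$ is fixed. Suppose that $v_m\rightharpoonup v$ in $W^{1,4}(\Sigma,\overline{\mathcal O})$ and that $\varphi_m-(v_m-v)\to0$ in $W^{1,4}$. Then $v_m\to v$ and $\varphi_m\to0$ uniformly, so (\ref{mono}) gives
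\begin{multline}\label{S}
\int\Big(\langle A(v_m,\nabla v_m),\nabla\varphi_m\rangle+\langle dH_{v_m}(J\varphi_m)\nabla v_m,\nabla v_m\rangle\Big)\\
\geq c\int e(\nabla v_m-\nabla v)-o(1).
\end{multline}
Let $(t_i,v_i)$ be the critical points of Step 4. By (\ref{deriv}) we may assume that $t_i\to t$ and $v_i\rightharpoonup v_\Lambda$ in $W^{1,4}$. Choose $w_i\in V_i^n$ converging to $v_\Lambda-u_t$ in $W^{1,4}$, and test with $\varphi_i:=v_i-u_{t_i}-w_i$. The last term of (\ref{var}) tends to $0$, so (\ref{S}) shows that the convergence is strong. Thus (\ref{var}) vanishes at $v_\Lambda$ for all $\varphi\in W^{1,4}_0$. The bounds on $\A_\kappa$ and $\D_\kappa$ and the homotopy class pass to the limit.

{\em Step 6: the limit $\Lambda\to\infty$.} Along a subsequence $v_\Lambda\rightharpoonup u_j$ in $W^{1,4}$, and $u_j$ takes its values in $\N$ by (\ref{deriv}). We test with
\begin{align*}
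\varphi_\Lambda&:=P(v_\Lambda)(v_\Lambda-u_j)+v_\Lambda-\pi(v_\Lambda)\\
&\phantom{:}=v_\Lambda-u_j+P^\perp(v_\Lambda)\big(u_j-\pi(v_\Lambda)\big).
\end{align*}
The last summand tends to $0$ in $W^{1,4}$. Indeed $u_j-\pi(v_\Lambda)\to0$ uniformly, $P^\perp(v_\Lambda)\nabla(\pi\circ v_\Lambda)=0$, and $P^\perp(v_\Lambda)\nabla u_j\to0$ in $L^4$. Moreover the last term of (\ref{var}) is at least $\Lambda\int\dist(v_\Lambda,\N)^2$. So (\ref{S}) gives
\begin{equation}\label{strong}
v_\Lambda\to u_j\ \hbox{ in }W^{1,4},\qquad\Lambda\int\dist(v_\Lambda,\N)^2\to0 .
\end{equation}
For $\varphi=P(v_\Lambda)\psi$ the last term of (\ref{var}) is zero. In the limit, $u_j$ is therefore $(a_j,b_j)$-harmonic. It lies in the required homotopy class and satisfies (\ref{bound}). In the case of spheres it also satisfies $\A_\kappa[u_j]\geq c_0$.

{\em Step 7: the estimate on $\sigma_j$.} Let $\Sigma=S^2$. By (\ref{var}), $\dv A(v_\Lambda,\nabla v_\Lambda)\in L^2$. Difference quotients and the monotonicity of $A$ then give $v_\Lambda\in W^{2,2}$, so $\nabla v_\Lambda\in L^p$ for all finite $p$. We may thus multiply the Euler--Lagrange equation by $\nabla v_\Lambda$, and we find that the stress-energy tensor is divergence free. This tensor has the form $2\sigma+\mathcal R$, where $\sigma$ is the trace-free part of $\langle H\partial_\alpha v_\Lambda,\partial_\beta v_\Lambda\rangle$ and $\mathcal R\in L^2$ satisfies
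\[
\|\mathcal R\|_{L^1}\leq C\Q[v_\Lambda]+C\Lambda\int\dist(v_\Lambda,\N)^2 .
\]
On trace-free symmetric tensors the divergence is elliptic. It is injective, since $S^2$ carries no nonzero holomorphic quadratic differential. Hence $\sigma$ is the image of $\mathcal R$ under a fixed pseudodifferential operator of order $0$. We apply (W) and let $\Lambda\to\infty$, using (\ref{strong}). This completes (\ref{sph}).\bbox

\section{Isolated singularities of finite energy}

{\em Proof of Theorem \ref{T3}} --- We write $z=e^{-s+i\theta}$ and work on the cylinder with coordinates $(s,\theta)$. The energy of $u$ on $[s,s+1]\times S^1$ tends to $0$. By Lemma \ref{small}, (R) and interpolation, $|\nabla u|\to0$ uniformly as $s\to\infty$. Differentiating (\ref{harm}) we get
\begin{equation}\label{ang}
|\Delta u_\theta|\leq C|\nabla u||\nabla u_\theta|+C|\nabla u|^2|u_\theta| .
\end{equation}
Let $\Theta(s):=\int|u_\theta|^2d\theta$. By (\ref{ang}) and Wirtinger's inequality, for large $s$,
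\[
\Theta''=2\int\big(|\nabla u_\theta|^2+\langle u_\theta,\Delta u_\theta\rangle\big)d\theta\geq\int|\nabla u_\theta|^2d\theta\geq\Theta .
\]
As $\Theta$ is bounded, $\Theta\leq Ce^{-s}$. Linear elliptic estimates in (\ref{ang}) give $|u_\theta|+|\nabla u_\theta|\leq Ce^{-s/2}$. So the mean $\bar u(s)$ of $u(s,\cdot)$ satisfies
\[
|u-\bar u|\leq Ce^{-s/2},\qquad\bar u''+\Gamma(\bar u)(\bar u'\otimes\bar u')=f,\qquad|f|\leq Ce^{-s/2}.
\]

We look for an exact solution $\gamma=\bar u+w$ of $\gamma''+\Gamma(\gamma)(\gamma'\otimes\gamma')=0$ by solving
\[
w(s)=\int_s^\infty(\tau-s)\Big(\Gamma(\bar u)(\bar u'\otimes\bar u')-\Gamma(\gamma)(\gamma'\otimes\gamma')-f\Big)d\tau
\]
in the norm $\sup_{s\geq s_0}e^{s/2}(|w|+|w'|)$. On any fixed ball for this norm, the Lipschitz constant of the bracket with respect to $(w,w')$ tends to $0$ as $s_0\to\infty$, because $\bar u'\to0$. The contraction principle gives a solution.

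Let us check that $\gamma$ lies in $\N$. For large $s$ put $\nu:=\gamma-\pi(\gamma)$. Then $|\nu|+|\nu'|\leq Ce^{-s/2}$. Moreover $\nu''$ is a quadratic form in $\gamma'$, depending smoothly on $\gamma$, which vanishes when $(\gamma,\gamma')\in T\N$. Since $P^\perp\gamma'=P^\perp\nu'$, we get
\[
|\nu''|\leq C|\gamma'|^2|\nu|+C|\gamma'||\nu'| .
\]
Integrating twice from infinity, in the same norm, gives $\nu=0$ for large $s$.

Thus $\gamma$ is a geodesic with $\int|\gamma'|^2<\infty$ and $|u-\gamma|\leq Ce^{-s/2}$. If it is not constant, it is a slow ray. If it is constant, $u$ extends continuously to $0$, and then smoothly by (H).

Conversely, if $\gamma$ is a slow ray, then $\gamma(-\log|z|)$ is harmonic and has finite energy. From $|\gamma''|\leq C|\gamma'|^2$ we get $|\gamma'(s)|\geq c/s$ for large $s$. So the gradient of this map is unbounded near $0$.\bbox

\section{The proofs of the main theorems}

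{\em Proof of Theorem \ref{T1}} --- Take $\kappa$ and $u_j$ from Theorem \ref{T4}. The $u_j$ are bounded in $H^1(\Sigma)$. By Lemma \ref{comp} on $\Sigma^\circ$, a subsequence converges weakly to a map $u\in u_0+H^1_0$ which is smooth and harmonic outside a finite set $S\subset\Sigma^\circ$.

Let $z$ be at a small distance $d$ from $\partial\Sigma$, so that $D(z,d/2)$ avoids $S$. The energy of $u$ on $D(z,3d)\cap\Sigma$ tends to $0$ with $d$, uniformly in $z$. By Lemma \ref{small}, so does the oscillation of $u$ on $D(z,d/100)$. By the Poincar\'e inequality for maps with zero trace, the mean of $|u-u_0|$ on this disc also tends to $0$. Hence $u$ is continuous up to the boundary.

Choose a triangulation of $\Sigma$ whose edges avoid $S$ and whose faces each contain at most one point of $S$. By Fubini's theorem we can choose it so that a subsequence of $u_j$ is bounded in $H^1$ along the edges which reach $\partial\Sigma$. This subsequence converges uniformly on the $1$-skeleton. So $u$ and $u_0$ are homotopic there, relative to $\partial\Sigma$. We remove one point from each face, including all points of $S$. What is left retracts by deformation onto the $1$-skeleton, which gives the third assertion.

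If there is no slow ray, Theorem \ref{T3} removes $S$. If also $\pi_2(\N)=0$, the homotopy extends over the faces.\bbox

\noindent
{\em Proof of Corollary \ref{C1}} --- We extend $k$ and $\beta$ slightly beyond $[y_-,y_+]$. We then compose them with a nondecreasing function of $y$ which is the identity on $[y_-,y_+]$ and is constant on each side of a slightly larger interval. This gives a metric $h=k_y-\beta^2dy^2$ on $\X\times\R$. It is split, it is independent of $y$ for large $|y|$, and $\partial_yk\leq0$ above $y_+$ while $\partial_yk\geq0$ below $y_-$. With $g:=k_y+\beta^2dy^2$, the metric $h_\kappa$ is a multiple of $k_y-\lambda\beta^2dy^2$, where $\lambda=(1-\kappa)/(1+\kappa)$ and $\kappa\in(-1,1)$.

Suppose that $\gamma=(x,y)$ is a slow ray. It is null, so $y$ is monotone and $|y'|\geq c|\gamma'|\geq c/s$. Hence $|y|\to\infty$. Then $\beta^2y'$ is eventually a nonzero constant, which contradicts $\int|\gamma'|^2<\infty$. So the solution $u=(x,y)$ of Theorem \ref{T1} has no singular point. It satisfies
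\[
\dv(\lambda\beta^2\nabla y)-\lambda\beta\,\partial_y\beta\,|\nabla y|^2=-\tfrac12\,\partial_yk(\nabla x,\nabla x).
\]
The maximum principle on $\{y>y_+\}$ and on $\{y<y_-\}$ shows that these sets are empty.\bbox

\noindent
{\em Proof of Theorem \ref{T2}} --- One of the two factors is not aspherical. Exchanging them and replacing $(h,\kappa)$ by $(-h,-\kappa)$ if necessary, we may assume that it is $\X$. Take $\kappa$ and $u_j=(x_j,y_j)$ from the second part of Theorem \ref{T4}. Put $\ell_j:=h_\kappa(\nabla u_j,\nabla u_j)$ and $q_j:=L/(j\log(1/a_j))$, so that $\Q[u_j]\leq q_j$. By (\ref{sph}),
\begin{equation}\label{level}
\liminf_{j\to\infty}\int_{S^2}\ell_j\geq c_0>0 .
\end{equation}
Assume that every harmonic map of finite energy from $S^2$ minus a finite set into $(\N,h_\kappa)$ is constant. We will show that the positive part $\ell_j^+$ tends to $0$ in $L^1$, contradicting (\ref{level}).

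{\em Step 1: a pointwise inequality.} By (\ref{two}), $\ell_j\leq C|\nabla x_j|^2$. Also, for each unit tangent vector $\nu$,
\[
\ell_j=2h_\kappa(\partial_\nu u_j,\partial_\nu u_j)-2\sigma_j(\nu,\nu).
\]
Therefore
\begin{equation}\label{point}
\ell_j^+\leq C\min\big(|\nabla x_j|^2,|\sigma_j|\big)+C|\partial_\nu u_j|^2 .
\end{equation}
We estimate the distribution function of the minimum by (\ref{sph}) below the level $1/a_j$, and by Chebyshev's inequality above it:
\begin{align}
\int\min\big(|\nabla x_j|^2,|\sigma_j|\big)&\leq\int_0^{1/a_j}\min\Big(4\pi,\frac{Cq_j}\tau\Big)d\tau+\int_{1/a_j}^\infty\frac{q_j}{a_j\tau^2}\,d\tau\nonumber\\
&\leq Cq_j\Big(1+\log\frac1{a_jq_j}\Big)\longrightarrow0 .\label{min}
\end{align}

{\em Step 2: the concentration points.} For fixed $j$, let $\rho(z)$ be the largest radius $\leq\pi$ such that $\int_{D(z,\rho)}e(\nabla u_j)\leq\eta/2$. The function $\rho$ is positive and continuous. Let $z_1$ minimize it. Given $z_1,\dots,z_i$, let $z_{i+1}$ minimize $\rho$ on the set
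\[
\{z:\ 3\rho(z)\leq\dist(z,\{z_1,\dots,z_i\})\},
\]
as long as this set is not empty. The radii $\rho(z_i)$ are nondecreasing, so the discs $D(z_i,\rho(z_i))$ are disjoint. By (\ref{bound}) the process stops after a number of steps bounded independently of $j$. Let $Z_j$ be the set obtained and $d:=\dist(\cdot,Z_j)$. Then $\rho>d/3$ everywhere.

Put $K_j:=j^{1/4}$. We claim that
\begin{equation}\label{thick}
\sup_{d(z)\geq\sqrt{K_ja_j}}\Big(\int_{D(z,d(z)/6)}|\nabla u_j|^2+\osc_{D(z,d(z)/6)}u_j\Big)\longrightarrow0 .
\end{equation}
Otherwise, choose points $z$ which violate this along a subsequence, and dilate the metric of $S^2$ around them by the factor $1/d(z)$. The parameters become $a_j/d^2$ and $b_j/d^2$, both at most $1/K_j$. The energy and $\Q$ do not change. Lemma \ref{comp} applies, on the sphere or on the plane, and the set $S$ does not meet the open disc of radius $\frac13$. The limit is constant by our assumption. The convergence is uniform and strong on the disc of radius $\frac16$, which is a contradiction.

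{\em Step 3: the small scales.} The set $\{d\leq10K_j\sqrt{a_j}\}$ has area at most $CK_j^2a_j$. By the Cauchy--Schwarz inequality,
\[
\int_{\{d\leq10K_j\sqrt{a_j}\}}\ell_j^+\leq C\int_{\{d\leq10K_j\sqrt{a_j}\}}|\nabla x_j|^2\leq CK_j\sqrt{q_j}\longrightarrow0 .
\]

{\em Step 4: the necks.} For each point of $Z_j$ we use the stereographic coordinate $e^{-s+i\theta}$ centred at that point, and the annuli $C_k:=\{k\leq s\leq k+1\}$. We call the integer $k$ {\em good} if $k\geq3$, $e^{-k}\geq K_j\sqrt{a_j}$, and $C_{k-2}\cup\dots\cup C_{k+2}$ avoids $Z_j$. The good integers form a bounded number of intervals.

Let $[k_1,k_2]$ be one of them. Take a cut-off function $\chi(s)$ which equals $1$ on $[k_1,k_2+1]$ and is supported in $[k_1-1,k_2+2]$. On its support $d$ is comparable to $e^{-s}$. Let $\bar u_j(s)$ be the mean of $u_j(s,\cdot)$ and $v_j:=u_j-\bar u_j$. By (\ref{thick}), $v_j\to0$ uniformly there. In the coordinates $(s,\theta)$ the weights $a,b$ are bounded and depend only on $s$. Testing (\ref{sys}) with $\chi v_j$ gives
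\[
\int\chi\langle A(u_j,\nabla u_j),\nabla v_j\rangle\longrightarrow0 .
\]
By the inequalities of H\"older and Jensen, the terms containing $a$ or $b$ are at most $Cq_j$. As $\partial_sv_j$ has mean zero on each circle, what remains is
\[
2\int\chi\langle JH(u_j)\nabla v_j,\nabla v_j\rangle+2\int\chi\big\langle J\big(H(u_j)-H(u_j(s,0))\big)\bar u_j',\partial_sv_j\big\rangle .
\]
The second integral is at most $C\sup|v_j|\int|\nabla u_j|^2$ in absolute value, so it tends to $0$. By (\ref{pos}) we conclude that $\int\chi|\partial_\theta u_j|^2\to0$. We now take for $\nu$ the angular direction in (\ref{point}) and use (\ref{min}). The integral of $\ell_j^+$ over the union of all good annuli tends to $0$.

{\em Step 5: conclusion.} Let $z$ be a point not covered by Steps 3 and 4, and use the coordinates centred at its nearest point in $Z_j$. Then $z$ lies in $\{s\leq3\}$, or in one of the boundedly many annuli $C_k$ which fail to be good because of a nearby point of $Z_j$. In both cases $d(z)$ is comparable to the diameter of that piece. So all such points are covered by a bounded number of the discs appearing in (\ref{thick}), and their contribution to $\int\ell_j^+$ tends to $0$.

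Hence $\int_{S^2}\ell_j^+\to0$, which contradicts (\ref{level}). There is thus a nonconstant harmonic map of finite energy on $S^2$ minus a finite set. It is bounded and points have zero capacity, so it belongs to $H^1(S^2,\N)$. If $h_\kappa$ has no slow ray, it is smooth by Theorem \ref{T3}.\bbox

\end{document}
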